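\documentclass[12pt]{article}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{H}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{{\partial\Omega}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Well-Posedness for Ergodic Mean Field Games of Controls with State Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
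Graber and Rosengartner proved that the second-order ergodic mean field game of controls with state constraints has a unique solution when the coupling is monotone and the Hamiltonian grows at most quadratically. We give a short proof of their theorem under weaker assumptions. The system is equivalent to a monotone variational inequality for the joint distribution of states and controls, which we solve by separating convex sets in finite dimensions. The proof uses neither boundary expansions nor stochastic calculus, and the equilibrium is found without a fixed-point argument.
\end{abstract}

\section{Introduction}

Mean field games, introduced in \cite{HMC,LL07}, describe equilibria among a large number of small players who interact through their distribution. When the costs involve the players' controls as well as their states, one speaks of a mean field game of controls (MFGC); see \cite{CL,GPV,Kob}. The Hamilton-Jacobi and Fokker-Planck equations are then joined by a third equation, for the joint distribution $\mu$ of states and controls.

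Under a \textit{state constraint}, each player must stay in a given domain. If the players are subject to Brownian noise, this requires a control that is unbounded near the boundary. Lasry and Lions \cite{LL89} showed that the value function of a single player then blows up at the boundary, provided the Hamiltonian is at most quadratic. Ergodic games of this kind, with coupling through the states alone, were solved by Sardarli \cite{Sar} and by Porretta and Ricciardi \cite{PR}.

Graber and Rosengartner proved existence and uniqueness for the corresponding MFGC in \cite[Theorems 6.1 and 6.2]{GR}, and theirs is the only proof we know of. They expand the value function and its first two derivatives at the boundary, in order to apply the Fokker-Planck theory of \cite{PR}. They also solve a separate fixed-point problem for $\mu$ and derive an a priori bound from a stochastic verification theorem. Existence then follows from Schauder's theorem, once each equation is shown to depend continuously on $\mu$.

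The purpose of this article is to prove the same theorem without these steps. We work with the convex set $\cK$ of \textit{closed} measures on states and controls. It is defined by linear identities, and it encodes both stationarity and the state constraint. If $\ell_\mu$ denotes the running cost, we show that $\mu$ comes from a solution of the system exactly when
\begin{equation}\label{eq:VI}
\mu\in\cK\qquad\text{and}\qquad \int \ell_\mu\,d\mu\le\int \ell_\mu\,d\nu\quad\text{for all }\nu\in\cK .
\end{equation}
Two elementary lemmas do most of the work. A separation lemma produces both the invariant measure of the optimal control and a solution of \eqref{eq:VI}. A truncation lemma justifies the integrations by parts at the boundary. For the Hamilton-Jacobi equation we need only the existence of a solution and a rough gradient bound, both for one fixed $\mu$, and we prove these in full. The structural conditions that \cite{GR} imposes for the sake of the expansions become unnecessary.

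The ingredients have a long history. The closest in method is the work of Arapostathis, Biswas and Caffarelli \cite{ABC} on a single equation in $\R^n$. They minimize over closed measures and test with concave truncations of the value function, and Theorem \ref{thm:min} is a state-constrained analogue of their Lemmas 2.2 and 2.3. Such truncations are standard in the theory of Lyapunov functions \cite{BKRS}. For the duality between closed measures and ergodic constants, see \cite{Gom,IMT}. Closed measures were combined with Kakutani's theorem to solve ergodic games in \cite{ABCar,CM}. Our separation lemma is a case of a theorem of Fan \cite{Fan}, and we solve \eqref{eq:VI} by the method of Minty \cite{Min} and Debrunner and Flor \cite{DF}. That method was applied to mean field games by Ferreira and Gomes \cite{FG}; for a formulation on measures, see \cite{BEVZ}. The barrier and the gradient estimate go back to \cite{LL89}, and the approximation by Dirichlet problems is close to that of \cite{Por}. Our contribution is to combine these tools, and to choose the functions to be truncated (in Theorem \ref{thm:min} and Lemma \ref{lem:flux}) so that no precise boundary behavior is needed.

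The rest of this introduction fixes the notation, the system and the assumptions. Section \ref{sec:closed} introduces closed measures and proves the two lemmas. Sections \ref{sec:HJ} and \ref{sec:FP} treat the Hamilton-Jacobi and Fokker-Planck equations for fixed $\mu$. The main results are stated and proved in Section \ref{sec:main}.

\subsection{Notation \& Preliminaries}

Throughout, $\Omega\subset\R^n$ is a bounded connected open set with $C^2$ boundary, $\sigma>0$, $1<q\le2$, and $q'=q/(q-1)\ge2$. We fix $d\in C^2(\Ob)$ that is positive in $\Omega$ and equals the distance to $\B$ near $\B$. We write $\cP(\Omega)$ for the Borel probability measures on $\Omega$, and $\cP_{q'}$ for the Borel probability measures $\nu$ on $\Ob\times\R^n$ with
\[
\Lambda_{q'}(\nu)^{q'}:=\int|\alpha|^{q'}\,d\nu(x,\alpha)<\infty .
\]
The letters $c,C$ stand for positive constants that may change from line to line. They never depend on the parameters $\eps$ and $\lambda$.

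Let $\cD$ be the space of functions $V\in C^1(\Omega)$ whose distributional Laplacian is continuous. The mollifications of $V\in\cD$ converge locally uniformly, together with their gradients and Laplacians. In particular, if $\chi$ is smooth, then $\chi(V)\in\cD$ and $\Delta\chi(V)=\chi'(V)\Delta V+\chi''(V)|DV|^2$.

Besides interior $W^{2,r}$ and Schauder regularity for the Laplacian \cite{GT}, we quote two classical results. Neither involves state constraints or singular boundary behavior.
\begin{enumerate}
\item[(E1)] \textit{Sub- and supersolutions} \cite{AC}. Let $G(x,s,p)$ be continuous on $\Ob\times\R\times\R^n$ and continuously differentiable in $(s,p)$, with $|G|\le C(1+|s|+|p|^2)$. Suppose the constants $k_1\le k_2$ satisfy $G(\cdot,k_1,0)\le0\le G(\cdot,k_2,0)$, and let $r>n$. Then there is $u\in W^{2,r}(\Omega)$ with $k_1\le u\le k_2$ such that $-\sigma\Delta u+G(x,u,Du)=0$ in $\Omega$ and $u=k_2$ on $\B$.
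\item[(E2)] \textit{Interior regularity and Harnack's inequality} \cite[Sections 1.6--1.7]{BKRS}. Let $a\in C(\Omega;\R^n)$, and let $m$ be a finite nonnegative measure on $\Omega$ with $\int(\sigma\Delta\phi+a\cdot D\phi)\,dm=0$ for all $\phi\in C_c^\infty(\Omega)$. Then $m$ has a continuous density in $W^{1,2}_{loc}(\Omega)$, which is either identically zero or everywhere positive.
\end{enumerate}

\subsection{The System of PDE \& Its Interpretation}

The system studied in \cite{GR} is
\begin{equation}\label{eq:MFG}
\begin{cases}
-\sigma\Delta u+H(Du,\mu)+\rho=F(\mu,x), & x\in\Omega,\\
\sigma\Delta m+\nabla\cdot(mD_pH(Du,\mu))=0, & x\in\Omega,\\
\mu=(I,-D_pH(Du,\mu))\#m,\\
m\ge0,\qquad \int_\Omega m\,dx=1,\qquad \lim_{d(x)\to0}u(x)=\infty .
\end{cases}
\end{equation}
It describes players who steer $dX_t=\alpha_t\,dt+\sqrt{2\sigma}\,dB_t$ inside $\Omega$ so as to minimize the long-time average of the running cost
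\[
\ell_\mu(x,\alpha):=L(\alpha,\mu)+F(\mu,x),\qquad\text{where}\quad L(\alpha,\mu):=\sup_p\{-\alpha\cdot p-H(p,\mu)\}.
\]
We use the notion of solution in \cite[Definitions 1.3 and 4.1]{GR}.

\begin{definition}\label{def:sol}
Given $b\in C(\Omega;\R^n)$, a measure $m\in\cP(\Omega)$ is a \emph{weak solution} of $\sigma\Delta m+\nabla\cdot(mb)=0$ if $\int\eta\,dm=0$ whenever $\eta$ is bounded and continuous and $-\sigma\Delta\varphi+b\cdot D\varphi=\eta$ in distributions for some $\varphi\in L^\infty(\Omega)$. Here $D\varphi\in L^1_{loc}$ is understood, so that $b\cdot D\varphi$ is defined.

A \emph{solution} of \eqref{eq:MFG} consists of $u\in\bigcap_{r<\infty}W^{2,r}_{loc}(\Omega)$, $\rho\in\R$, $m\in\cP(\Omega)$ and $\mu\in\cP_{q'}$ that satisfy \eqref{eq:MFG}, with the first equation holding a.e.\ and the second in the weak sense.
\end{definition}

\begin{remark}
Connectedness of $\Omega$ is implicit in \cite{GR}, and it cannot be omitted. If $\Omega$ consists of two separated congruent balls, $H=|p|^2$ and $F=0$, the mass can be divided between the balls arbitrarily.
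\end{remark}

\subsection{Assumptions}

We assume that there is $C_0>0$ such that the following hold for all $\mu,\nu\in\cP_{q'}$.

\begin{assumption}\label{H:reg}
$H(\cdot,\mu)$ is $C^1$ and strictly convex, $F(\mu,\cdot)\in W^{1,\infty}(\Omega)$, and $|F|\le C_0$.
\end{assumption}

\begin{assumption}\label{H:growth}
$C_0^{-1}|\alpha|^{q'}-C_0\big(1+\Lambda_{q'}(\mu)^{q'}\big)\le L(\alpha,\mu)\le C_0\big(1+|\alpha|^{q'}+\Lambda_{q'}(\mu)^{q'}\big)$.
\end{assumption}

\begin{assumption}\label{H:mon}
$\int(\ell_\mu-\ell_\nu)\,d(\mu-\nu)\ge0$.
\end{assumption}

\begin{assumption}\label{H:cont}
If $\mu_t=(1-t)\mu+t\nu$, then $H(p,\mu_t)\to H(p,\mu)$ and $F(\mu_t,x)\to F(\mu,x)$ as $t\downarrow0$, for every $p$ and $x$.
\end{assumption}

These are consequences of the hypotheses of \cite{GR}. In the numbering used there, A1 and A2 give H\ref{H:reg} and H\ref{H:cont}, A6 and A7 give H\ref{H:growth}, and A1 and A5 give H\ref{H:mon}. From A3 we keep only the range of $q$, and we do not use A4 or A8--A10. We will apply H\ref{H:mon} only to measures carried by $\Omega\times\R^n$.

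\subsection{Properties of the Lagrangian and Hamiltonian}

We record three facts from convex analysis. First, since $H(\cdot,\mu)$ is convex and differentiable,
\begin{equation}\label{eq:fenchel}
L(\alpha,\mu)+H(p,\mu)+\alpha\cdot p\ge0,\quad\text{with equality if and only if }\alpha=-D_pH(p,\mu).
\end{equation}
Second, $H(p,\mu)=\sup_\alpha\{-\alpha\cdot p-L(\alpha,\mu)\}$, so H\ref{H:growth} gives
\begin{equation}\label{eq:H}
c|p|^q-C\le H(p,\mu)\le C(1+|p|^q),\qquad |D_pH(p,\mu)|\le C(1+|p|^{q-1}).
\end{equation}
For the last bound, use $R|D_pH(p,\mu)|\le\max_{|e|=1}H(p+Re,\mu)-H(p,\mu)$ with $R=1+|p|$. The constants depend on $\mu$ only through an upper bound for $\Lambda_{q'}(\mu)$.

Third, \eqref{eq:H} is uniform along the segment $\mu_t$. Hence the convergence of $H$ in H\ref{H:cont} is locally uniform in $p$, and for each $\alpha$ the supremum defining $L(\alpha,\mu_t)$ is attained in a ball independent of $t$. It follows that
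\begin{equation}\label{eq:segment}
\ell_{\mu_t}\to\ell_\mu\ \text{ pointwise as }t\downarrow0,\qquad |\ell_{\mu_t}|\le C(1+|\alpha|^{q'})\ \text{ uniformly in }t .
\end{equation}

\subsection{A Motivating Example}

\begin{example}
Let $H_0$ be $C^1$ and strictly convex with $c|p|^q-C\le H_0(p)\le C(1+|p|^q)$. Take $F=0$ and
\[
H(p,\mu)=H_0\big(p+\bar\alpha(\mu)\big),\qquad \bar\alpha(\mu)=\int\alpha\,d\mu .
\]
\end{example}
Then $L(\alpha,\mu)=L_0(\alpha)+\alpha\cdot\bar\alpha(\mu)$, where $L_0$ is the Lagrangian of $H_0$. Young's inequality gives H\ref{H:growth}, the integral in H\ref{H:mon} equals $|\bar\alpha(\mu)-\bar\alpha(\nu)|^2$, and H\ref{H:reg} and H\ref{H:cont} are clear. In contrast with \cite{GR}, $H_0$ need not be asymptotic to a multiple of $|p|^q$.

\section{Closed Measures}\label{sec:closed}

For a function $\phi$ of $x$, we write
\[
\cA\phi(x,\alpha):=\sigma\Delta\phi(x)+\alpha\cdot D\phi(x).
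\]

\begin{definition}
A measure $\nu\in\cP_{q'}$ is \emph{closed} if $\int\cA\phi\,d\nu=0$ for every $\phi\in C^2(\Ob)$. We denote the convex set of closed measures by $\cK$.
\end{definition}

No boundary condition is placed on $\phi$, and this is how the state constraint enters.

We begin with the separation lemma. Call a continuous function $g$ on $\Ob\times\R^n$ \textit{coercive} if $c|\alpha|^{q'}-C\le g\le C(1+|\alpha|^{q'})$, with constants that may depend on $g$.

\begin{lemma}\label{lem:sep}
Let $X$ be either $\cP_{q'}$ or $\cK$, and let $\cG$ be a nonempty family of coercive functions. Suppose that for each finite convex combination $g$ of members of $\cG$ there is $\nu\in X$ with $\int g\,d\nu\le0$. Then there is a single $\nu\in X$ with $\int g\,d\nu\le0$ for all $g\in\cG$.
\end{lemma}

\begin{proof}
For $g\in\cG$ and $\eps>0$, the set $X(g,\eps)=\{\nu\in X:\int g\,d\nu\le\eps\}$ is compact for weak convergence of probability measures. Indeed, $\Lambda_{q'}$ is bounded on it, so it is tight. The map $\nu\mapsto\int g\,d\nu$ is lower semicontinuous. The identities defining $\cK$ pass to the limit because $\cA\phi$ grows linearly in $\alpha$ and $q'>1$.

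It therefore suffices to show that any finitely many sets $X(g_1,\eps),\dots,X(g_N,\eps)$ intersect. If they do not, the nonempty convex set $\{(\int g_i\,d\nu)_{i\le N}:\nu\in X\}\subset\R^N$ is disjoint from $(-\infty,\eps]^N$. A separating hyperplane gives $t_i\ge0$ with $\sum t_i=1$ and $\int\sum t_ig_i\,d\nu\ge\eps$ for all $\nu\in X$, contrary to the hypothesis.
\end{proof}

Next comes the truncation lemma.

\begin{lemma}\label{lem:trunc}
Let $\nu$ be a finite nonnegative measure on $\Omega\times\R^n$ for which $|\alpha|$ is integrable over $K\times\R^n$ for each compact $K\subset\Omega$. Suppose that
\[
\int\cA\phi\,d\nu\le0\qquad\text{for all }0\le\phi\in C_c^\infty(\Omega).
\]
If $V\in\cD$ tends to $+\infty$ at $\B$ and $(\cA V)^+\in L^1(\nu)$, then $\cA V\in L^1(\nu)$ and $\int\cA V\,d\nu\ge0$.
\end{lemma}

\begin{proof}
Take a smooth concave $\chi$ with $\chi'=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The function $-\chi(V-k)\in\cD$ is nonnegative and has compact support, so by mollification it may be used as $\phi$. Since $\chi''\le0$,
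\[
0\le\int\cA\big(\chi(V-k)\big)\,d\nu\le\int\chi'(V-k)\,\cA V\,d\nu .
\]
As $k\to\infty$ we have $0\le\chi'(V-k)\uparrow1$. Monotone convergence gives $\int(\cA V)^-\,d\nu\le\int(\cA V)^+\,d\nu$.
\end{proof}

We will use one family of barriers. With $T=1+\max d$ and $0\le\eps\le1$, put
\[
w_\eps(x):=\int_{d(x)+\eps}^{T}t^{1-q'}\,dt,\qquad w:=w_0 .
\]
Then $0\le w_\eps\le w$, and $w_\eps\in C^2(\Ob)$ for $\eps>0$. Since $q'\ge2$, $w$ tends to $+\infty$ at $\B$. We compute
\[
Dw_\eps=-(d+\eps)^{1-q'}Dd,\qquad \Delta w_\eps=(q'-1)(d+\eps)^{-q'}|Dd|^2-(d+\eps)^{1-q'}\Delta d .
\]
Because $(q'-1)q=q'$ and $|Dd|=1$ near $\B$, this gives
\begin{equation}\label{eq:w}
|Dw_\eps|^q+|\Delta w_\eps|\le C(d+\eps)^{-q'},\qquad \Delta w_\eps\ge\tfrac12(d+\eps)^{-q'}-C .
\end{equation}

\begin{lemma}\label{lem:hardy}
Every $\nu\in\cK$ satisfies $\int d^{-q'}\,d\nu<\infty$, and so is carried by $\Omega\times\R^n$. Moreover, $\cA w\in L^1(\nu)$ and $\int\cA w\,d\nu=0$.
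\end{lemma}

\begin{proof}
For $\eps>0$ we have $\int\cA w_\eps\,d\nu=0$. By \eqref{eq:w} and Young's inequality,
\[
\cA w_\eps\ge\tfrac\sigma4(d+\eps)^{-q'}-C(1+|\alpha|^{q'}),\qquad |\cA w_\eps|\le C(d^{-q'}+|\alpha|^{q'}).
\]
Integrating the first inequality and letting $\eps\to0$ proves the first claim. The second inequality then allows us to apply dominated convergence.
\end{proof}

\section{The Hamilton-Jacobi Equation}\label{sec:HJ}

In this section and the next we assume H\ref{H:reg}--H\ref{H:growth} and fix $\mu\in\cP_{q'}$, on which the constants may depend. We write $H(p)$, $L(\alpha)$, $f(x)$ and $\ell$ for $H(p,\mu)$, $L(\alpha,\mu)$, $F(\mu,x)$ and $\ell_\mu$, and we consider
\begin{equation}\label{eq:HJ}
-\sigma\Delta u+H(Du)+\rho=f\quad\text{in }\Omega,\qquad \lim_{d(x)\to0}u(x)=\infty .
\end{equation}
Solutions are taken in $W^{2,r}_{loc}(\Omega)$ for all $r<\infty$. Their Laplacian is then locally H\"older continuous, so they are $C^2$. This in turn makes the Laplacian locally Lipschitz, so they lie in $W^{3,r}_{loc}(\Omega)$. The same holds for the discounted equation \eqref{eq:disc} below.

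\subsection{Gradient Estimate \& Existence}

The following estimate is proved by Bernstein's method, as in \cite{LL89}.

\begin{lemma}\label{lem:grad}
Let $\lambda\ge0$ and $\rho\in\R$, and suppose that
\begin{equation}\label{eq:disc}
-\sigma\Delta v+H(Dv)+\lambda v+\rho=f\quad\text{in }\Omega
\end{equation}
with $\lambda v+\rho\ge-M$. Then $|Dv|\le Cd^{1-q'}$, where $C$ depends on $(v,\lambda,\rho)$ only through $M$.
\end{lemma}

\begin{proof}
Let $z=|Dv|^2\in C^1\cap W^{2,r}_{loc}$. Differentiating \eqref{eq:disc} gives, almost everywhere,
\[
\sigma\Delta z=2\sigma|D^2v|^2+D_pH(Dv)\cdot Dz+2\lambda z-2Df\cdot Dv .
\]
If $R\ge1$ is large enough, \eqref{eq:H} and \eqref{eq:disc} give $\Delta v\ge cz^{q/2}$ on $\{z>R\}$, and hence $|D^2v|^2\ge(\Delta v)^2/n\ge cz^q$ there. After enlarging $R$ to absorb the term containing $Df$, we get $\Delta z\ge cz^q-Cz^{(q-1)/2}|Dz|$ on this set. Dividing by $z$ and using Young's inequality, we obtain
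\[
\Delta\log z\ge cz^{q-1}-C|D\log z|^2\qquad\text{a.e. on }\{z>R\}.
\]
For small $\eps>0$ put $\zeta=d-\eps$, and let $y$ maximize $\zeta^2z^{q-1}$ over the compact set $\{\zeta\ge0\}$. We claim that the maximum is at most $C$. This is clear if $\zeta(y)=0$ or $z(y)\le R$. Otherwise $Z=(q-1)\log z+2\log\zeta$ has a local maximum at $y$, and near $y$
\[
\Delta Z\ge cz^{q-1}-C|D\log z|^2-C\zeta^{-2}\qquad\text{a.e.}
\]
The right side is continuous. It cannot be positive at $y$, since $Z$ would then be strictly subharmonic near a local maximum. Also, $DZ(y)=0$ gives $|D\log z(y)|\le C/\zeta(y)$. The claim follows, and letting $\eps\to0$ yields $d\,|Dv|^{q-1}\le C$.
\end{proof}

\begin{theorem}\label{thm:HJ}
Problem \eqref{eq:HJ} has a solution $(u,\rho)$.
\end{theorem}

\begin{proof}
Let $M=\|f-H(0)\|_\infty$ and $0<\lambda<1/(M+1)$. By (E1) with $k_1=-M/\lambda$ and $k_2=\lambda^{-2}$, there is $u_\lambda\in C^1(\Ob)$ with $\lambda u_\lambda\ge-M$ and
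\[
-\sigma\Delta u_\lambda+H(Du_\lambda)+\lambda u_\lambda=f\quad\text{in }\Omega,\qquad u_\lambda=\lambda^{-2}\quad\text{on }\B .
\]
Fix $x_0\in\Omega$, and set $v_\lambda=u_\lambda-u_\lambda(x_0)$ and $\rho_\lambda=\lambda u_\lambda(x_0)$. This pair solves \eqref{eq:disc}. By Lemma \ref{lem:grad} and the connectedness of $\Omega$, $v_\lambda$ and $Dv_\lambda$ are locally bounded, uniformly in $\lambda$. Integrating \eqref{eq:disc} against a fixed test function of integral one shows that $\rho_\lambda$ is bounded. Thus $v_\lambda$ is bounded in $W^{2,r}_{loc}$ for all $r<\infty$. Along a sequence $\lambda\to0$, we get $\rho_\lambda\to\rho$ and $v_\lambda\to u$ in $C^1_{loc}$, and $(u,\rho)$ satisfies the equation in \eqref{eq:HJ}.

It remains to show that $u$ blows up. Since $q>1$, \eqref{eq:H} and \eqref{eq:w} allow us to fix $\kappa>0$ so small that
\[
\sigma\kappa\Delta w_\eps-H(\kappa Dw_\eps)\ge c(d+\eps)^{-q'}-C\qquad\text{for all }\eps\in(0,1].
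\]
Given $\eps$, let $y$ minimize $v_\lambda-\kappa w_\eps$ over $\Ob$. Comparing with $x_0$ gives $v_\lambda(y)\le\kappa\max w_\eps$, whereas $v_\lambda=\lambda^{-2}-\lambda^{-1}\rho_\lambda\to\infty$ on $\B$. So for $\lambda$ small, depending on $\eps$, we have $y\in\Omega$ and $\lambda v_\lambda(y)\le1$. Then $Dv_\lambda=\kappa Dw_\eps$ and $\Delta v_\lambda\ge\kappa\Delta w_\eps$ at $y$, and therefore
\[
c(d(y)+\eps)^{-q'}-C\le\lambda v_\lambda(y)+\rho_\lambda-f(y)\le C .
\]
Hence $d(y)+\eps\ge2\delta$ for some $\delta>0$ independent of $\eps$ and $\lambda$. If $\eps\le\delta$, then $y$ lies in the compact set $\{d\ge\delta\}$, where $v_\lambda$ and $w_\eps$ are uniformly bounded. It follows that $v_\lambda\ge\kappa w_\eps-C$ in $\Omega$. Letting $\lambda\to0$ and then $\eps\to0$ gives $u\ge\kappa w-C$.
\end{proof}

\subsection{The Ergodic Constant as a Minimum}

\begin{theorem}\label{thm:min}
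Let $(u,\rho)$ be any solution of \eqref{eq:HJ}, and let $a=-D_pH(Du)$. Then $\cK$ is nonempty and
\begin{equation}\label{eq:min}
\rho=\min_{\nu\in\cK}\int\ell\,d\nu .
\end{equation}
Every minimizer has the form $(I,a)\#m$ with $m\in\cP(\Omega)$.
\end{theorem}

\begin{proof}
Put $E(x,\alpha)=L(\alpha)+H(Du(x))+\alpha\cdot Du(x)$. By \eqref{eq:fenchel}, $E$ is nonnegative and vanishes exactly on the graph of $a$. The equation for $u$ can be written as
\begin{equation}\label{eq:Au}
\cA u=\rho-\ell+E .
\end{equation}

\textit{Lower bound.} Lemma \ref{lem:grad} with $\lambda=0$ gives $|Du|\le Cd^{1-q'}$. Integrating along the normals to $\B$, we get $u\le C(1+w)$. Thus $V=Nw-u$ tends to $+\infty$ at $\B$ if $N$ is a large constant, and
\[
\cA V=N\cA w+\ell-\rho-E .
\]
Let $\nu\in\cK$. By Lemma \ref{lem:hardy} and $E\ge0$, we have $(\cA V)^+\in L^1(\nu)$, so Lemma \ref{lem:trunc} applies. Since $\int\cA w\,d\nu=0$, it gives
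\[
\int\ell\,d\nu\ge\rho+\int E\,d\nu .
\]
Hence $\int\ell\,d\nu\ge\rho$, and equality forces $\nu$ to be carried by the graph of $a$.

\textit{Attainment.} The functions $\ell-\rho-\cA\phi$, with $\phi\in C^2(\Ob)$, are coercive and form a convex family. Given $\phi$, the function $u+\phi$ attains its minimum at some $y\in\Omega$, because $u$ blows up. At the point $(y,a(y))$, \eqref{eq:Au} gives
\[
\ell-\rho-\cA\phi=-\cA(u+\phi)=-\sigma\Delta(u+\phi)(y)\le0 .
\]
So the hypothesis of Lemma \ref{lem:sep} with $X=\cP_{q'}$ is met by a Dirac mass. We obtain $\nu\in\cP_{q'}$ with
\[
\int\ell\,d\nu-\rho\le\int\cA\phi\,d\nu\qquad\text{for all }\phi\in C^2(\Ob).
\]
The right side is linear in $\phi$ and bounded below, so it vanishes. Thus $\nu\in\cK$ and $\int\ell\,d\nu\le\rho$.
\end{proof}

\section{The Fokker-Planck Equation}\label{sec:FP}

Let $(u,\rho)$ be any solution of \eqref{eq:HJ}, let $a=-D_pH(Du)\in C(\Omega;\R^n)$, and write
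\[
\cL\phi(x):=\cA\phi(x,a(x))=\sigma\Delta\phi+a\cdot D\phi .
\]
A measure $m$ solves
\begin{equation}\label{eq:FP}
\sigma\Delta m-\nabla\cdot(ma)=0\quad\text{in }\Omega
\end{equation}
in distributions if $\int\cL\phi\,dm=0$ for all $\phi\in C_c^\infty(\Omega)$. Definition \ref{def:sol} asks for more test functions, and the blow-up of $u$ supplies them.

\begin{lemma}\label{lem:flux}
Let $m$ be a finite nonnegative measure on $\Omega$ with $\int\cL\phi\,dm\le0$ for all $0\le\phi\in C_c^\infty(\Omega)$. Then $\int\cL\varphi\,dm=0$ for every $\varphi\in\cD$ such that $\varphi$ and $\cL\varphi$ are bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:Au}, $\cL u=\rho-\ell(\cdot,a)$ is bounded above. So Lemma \ref{lem:trunc} applies to $\nu=(I,a)\#m$ and $V=u+t\varphi$ for every $t\in\R$. It gives $\cL u\in L^1(m)$ and
\[
\int\cL u\,dm+t\int\cL\varphi\,dm\ge0 .
\]
Since $t$ is arbitrary, the second integral is zero.
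\end{proof}

\begin{theorem}\label{thm:FP}
Equation \eqref{eq:FP} has exactly one weak solution $m\in\cP(\Omega)$. It has a positive continuous density, and $(I,a)\#m$ is the unique minimizer in \eqref{eq:min}.
\end{theorem}

\begin{proof}
We first check that weak and distributional solutions in $\cP(\Omega)$ are the same. A weak solution is distributional, since any $\phi\in C_c^\infty(\Omega)$ is allowed in Definition \ref{def:sol}. Conversely, let $\varphi$ and $\eta$ be as in that definition, so that $\sigma\Delta\varphi=-\eta-a\cdot D\varphi\in L^1_{loc}$. Then $D\varphi\in L^r_{loc}$ for some $r>1$. Repeated use of interior $W^{2,r}$ regularity and Sobolev embedding gives $\varphi\in C^1(\Omega)$, and hence $\varphi\in\cD$. By Lemma \ref{lem:flux}, $\int\eta\,dm=0$ for every distributional solution $m$.

By Theorem \ref{thm:min}, a minimizer exists, and each minimizer has the form $(I,a)\#m$. Because it is closed, $m$ solves \eqref{eq:FP} in distributions, and (E2) gives it a positive continuous density. All the assertions will thus follow once we show that any two distributional solutions $m_1,m_2\in\cP(\Omega)$ coincide.

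We use the argument behind Kato's inequality \cite{Kato}. By (E2), $h=m_1-m_2$ is continuous, belongs to $W^{1,2}_{loc}$, and satisfies $\int(\sigma Dh-ha)\cdot D\psi\,dx=0$ for all $\psi\in W^{1,2}(\Omega)$ of compact support. Take $\psi=\theta_\eps\phi$, where $\theta_\eps=\min\{h^+/\eps,1\}$ and $0\le\phi\in C_c^\infty(\Omega)$. Then
\begin{align*}
\int\theta_\eps(\sigma Dh-ha)\cdot D\phi\,dx
&=\frac1\eps\int_{\{0<h<\eps\}}\phi\,\big(ha\cdot Dh-\sigma|Dh|^2\big)\,dx\\
&\le\int_{\{0<h<\eps\}}\phi\,|a|\,|Dh|\,dx .
\end{align*}
As $\eps\to0$, the right side tends to $0$ and the left side tends to $-\int h^+\cL\phi\,dx$. Thus $\int h^+\cL\phi\,dx\ge0$, which means that $\min\{m_1,m_2\}=m_1-h^+$ satisfies the hypothesis of Lemma \ref{lem:flux}. By that lemma it solves \eqref{eq:FP} in distributions, and therefore so does $h^+$. Since $\int h\,dx=0$, $h^+$ cannot be positive everywhere. Now (E2) gives $h^+=0$, and so $h=0$.
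\end{proof}

\section{Existence and Uniqueness Results}\label{sec:main}

We can now eliminate every unknown except $\mu$.

\begin{lemma}\label{lem:equiv}
Assume H\ref{H:reg}--H\ref{H:growth}. A measure $\mu\in\cP_{q'}$ is the last component of a solution $(u,\rho,m,\mu)$ of \eqref{eq:MFG} if and only if it satisfies \eqref{eq:VI}.
\end{lemma}

\begin{proof}
If $(u,\rho,m,\mu)$ is a solution, Theorem \ref{thm:FP} says that $\mu=(I,-D_pH(Du,\mu))\#m$ minimizes $\nu\mapsto\int\ell_\mu\,d\nu$ over $\cK$. This is \eqref{eq:VI}.

Conversely, let $\mu$ satisfy \eqref{eq:VI}. For this $\mu$, take $(u,\rho)$ from Theorem \ref{thm:HJ} and $m$ from Theorem \ref{thm:FP}. The minimizer is unique, so $\mu=(I,-D_pH(Du,\mu))\#m$, and $(u,\rho,m,\mu)$ is a solution.
\end{proof}

\subsection{Existence of Solutions}

\begin{theorem}\label{thm:exist}
Assume H\ref{H:reg}--H\ref{H:cont}. Then \eqref{eq:MFG} has a solution.
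\end{theorem}

\begin{proof}
The set $\cK$ is nonempty by Theorems \ref{thm:HJ} and \ref{thm:min}. For $\nu\in\cK$, consider the coercive function $g_\nu=\ell_\nu-\int\ell_\nu\,d\nu$. Given a convex combination $g=\sum_jt_jg_{\nu_j}$, the measure $\bar\nu=\sum_it_i\nu_i$ lies in $\cK$, and H\ref{H:mon} gives
\[
\int g\,d\bar\nu=\sum_{i,j}t_it_j\int\ell_{\nu_j}\,d(\nu_i-\nu_j)
=-\frac12\sum_{i,j}t_it_j\int(\ell_{\nu_i}-\ell_{\nu_j})\,d(\nu_i-\nu_j)\le0 .
\]
By Lemma \ref{lem:sep} with $X=\cK$, there is $\mu\in\cK$ such that
\[
\int\ell_\nu\,d(\mu-\nu)\le0\qquad\text{for all }\nu\in\cK .
\]
Replacing $\nu$ by $\mu_t=(1-t)\mu+t\nu$ and dividing by $t$, we get $\int\ell_{\mu_t}\,d(\mu-\nu)\le0$. By \eqref{eq:segment} and dominated convergence, letting $t\downarrow0$ gives \eqref{eq:VI}. Lemma \ref{lem:equiv} completes the proof.
\end{proof}

\subsection{Uniqueness of Solutions}

The last step is the monotonicity argument of Lasry and Lions \cite{LL07}, applied to \eqref{eq:VI}.

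\begin{theorem}\label{thm:unique}
Assume H\ref{H:reg}--H\ref{H:mon}. Then any two solutions of \eqref{eq:MFG} differ only by an additive constant in $u$.
\end{theorem}

\begin{proof}
Let $(u_i,\rho_i,m_i,\mu_i)$, $i=1,2$, be solutions. By Lemma \ref{lem:equiv}, $\mu_1,\mu_2\in\cK$ and
\[
\int\ell_{\mu_1}\,d(\mu_1-\mu_2)\le0,\qquad\int\ell_{\mu_2}\,d(\mu_2-\mu_1)\le0 .
\]
The sum of these integrals is nonnegative by H\ref{H:mon}, so both vanish. Thus $\mu_1$ and $\mu_2$ both minimize $\int\ell_{\mu_1}\,d\nu$ over $\cK$, and Theorem \ref{thm:FP} gives $\mu_1=\mu_2=:\mu$.

It follows that $m_1=m_2$, and that $D_pH(Du_1,\mu)=D_pH(Du_2,\mu)$ holds $m_1$-a.e. It then holds everywhere, because both sides are continuous and $m_1$ has a positive density. Strict convexity makes $D_pH(\cdot,\mu)$ injective, so $Du_1=Du_2$. Hence $u_1-u_2$ is constant, and the Hamilton-Jacobi equation gives $\rho_1=\rho_2$.
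\end{proof}

\begin{remark}
Theorems \ref{thm:exist} and \ref{thm:unique} contain \cite[Theorems 6.1 and 6.2]{GR}. The proof also shows that $u\in C^2(\Omega)$, that $m$ is continuous and positive in $\Omega$, and that
\[
cw-C\le u\le C(1+w),\qquad |Du|\le Cd^{1-q'},\qquad\int_\Omega d^{-q'}\,dm<\infty .
\]
The sharper boundary asymptotics and the stochastic representation in \cite{GR} are intermediate results there. They are not part of those two theorems, and we have neither used nor reproved them.
\end{remark}

\end{document}
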